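\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\real}{{\bf R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\xp}{{x_\perp}}
\newcommand{\yp}{{y_\perp}}
\newcommand{\UU}{{\bf U}}
\newcommand{\GG}{{\bf G}}
\newcommand{\FF}{{\bf F}}
\newcommand{\OO}{{\bf \Omega}}
\newcommand{\oo}{{\boldsymbol\omega}}
\newcommand{\LLL}{{\mathbb L}}
\newcommand{\cB}{{\cal B}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proof}{{\noindent\bf Proof:\ }}
\newcommand{\QED}{\mbox{}\hfill$\Box$\medskip}

\begin{document}

\title{A Short Proof of the Three-Dimensional Stability of Burgers
Vortices at Low Reynolds Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
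\maketitle

\begin{abstract}
Gallay and Wayne proved that Burgers vortices of small circulation are
asymptotically stable with shift under three-dimensional perturbations,
for every value of the asymmetry parameter in $[0,1)$. We give a short
and self-contained proof of their theorem, in the same function spaces
and with the same decay rates. The vortex and the perturbed flow are
treated as two small solutions of one integral equation, and their
difference is measured in a norm that allows slow growth along the
axis. No modulation and no spectral theory are needed, and an assumption
on the axial derivative of the data is removed.
\end{abstract}

\section{Introduction}\label{intro}

A viscous fluid in a linear strain with one stretching direction can
sustain a steady vortex tube. When the strain is axisymmetric, this is
the explicit solution found by Burgers \cite{Bu}, a standard model for
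the filaments seen in turbulence. Without that symmetry no formula is
available. The vortices were then studied by formal and numerical methods
\cite{RS,MKO}, and later constructed rigorously \cite{GW06,GW07,Ma}.

Stability of the axisymmetric vortex under two-dimensional perturbations
was proved by Giga and Kambe \cite{GK} for small Reynolds numbers, and by
Gallay and Wayne \cite{GW05} in general. The first three-dimensional
result is the theorem of Gallay and Wayne \cite{GW06} that concerns us
here. It holds for any asymmetry, at small Reynolds number. Gallay and
Maekawa \cite{GM11} then treated all Reynolds numbers in the axisymmetric
case, through a detailed study of the linearized operator; see also the
survey \cite{GM18}. As far as we know, the argument of \cite{GW06} has
remained the only one that covers the whole range of asymmetries. The aim
of this paper is to replace it by a simpler one.

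\medskip
We work in units where the viscosity and the stretching rate equal one.
Given the asymmetry parameter $\lambda\in[0,1)$, the strain is the
velocity field $Ax$, where
\[
  A={\rm diag}(-\kappa_1,-\kappa_2,1)\,,\qquad
  \kappa_1=\frac{1+\lambda}2\,,\qquad
  \kappa=\kappa_2=\frac{1-\lambda}2\,.
\]
If the total velocity is $Ax+\UU$, the vorticity $\OO$ obeys
\begin{equation}\label{vort}
  \partial_t\OO=\LLL\OO+\nabla\times(\UU[\OO]\times\OO)\,,\qquad
  \LLL\OO=\Delta\OO-(Ax\cdot\nabla)\OO+A\OO\,,
\end{equation}
where $\UU$ is given by the Biot-Savart law
\begin{equation}\label{BS}
  \UU[\OO](x)=-\frac1{4\pi}\int_{\real^3}
  \frac{(x-y)\times\OO(y)}{|x-y|^3}\dd y\,.
\end{equation}
The constraint $\nabla\cdot\OO=0$ is propagated by \eqref{vort}, see
Remark~\ref{divrem}. The proof in \cite{GW06} applies to \eqref{vort}
without this constraint, so we do not impose it either.

Write $x=(\xp,x_3)$, $\jb{s}=(1+|s|^2)^{1/2}$ and
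$b(\xp)=\jb{x_1}\jb{x_2}$. Let $L^p(m)$ be the space with norm
$\|b^mf\|_{L^p(\real^2)}$. For $\theta\in\{0,\frac12\}$, let $X_\theta$
be the Banach space of vector fields $\oo$ on $\real^3$ such that
$x_3\mapsto\oo(\cdot,x_3)$ is continuous in $L^2(m)$ and
\[
  \|\oo\|_\theta=\sup_{x_3\in\real}\,\jb{x_3}^{-\theta}
  \|\oo(\cdot,x_3)\|_{L^2(m)}<\infty\,.
\]
Thus $X_0$ is the space $X^2(m)^3$ of \cite{GW06}, and
$\|\oo\|_{1/2}\le\|\oo\|_0$. On bounded subsets of $X_0$, convergence in
$X_{1/2}$ is the same as convergence in $L^2(m)$ locally uniformly in
$x_3$. Since $L^2(m)\hookrightarrow L^1(\real^2)$ for $m>1/2$, we can
define the circulation in a horizontal plane and its Gaussian average:
\begin{equation}\label{elldef}
  \phi_\oo(x_3)=\int_{\real^2}\omega_3(\xp,x_3)\dd\xp\,,\qquad
  \ell(\oo)=\frac1{\sqrt{2\pi}}\int_\real e^{-x_3^2/2}\phi_\oo(x_3)
  \dd x_3\,.
\end{equation}
The operator $\LLL$ annihilates the vector field
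\[
  \GG(\xp)=\frac{\sqrt{\kappa_1\kappa_2}}{2\pi}\,
  e^{-(\kappa_1x_1^2+\kappa_2x_2^2)/2}\,{\bf e}_3\,,\qquad
  \ell(\GG)=1\,.
\]

Let $S_t=e^{t\LLL}$ be the semigroup given explicitly by \eqref{Sdef}
below, and set
\[
  N_t(\oo,\oo')=S_t\,\nabla\times(\UU[\oo]\times\oo')\,,\qquad t>0\,.
\]
A {\em solution} of \eqref{vort} with data $\OO^0\in X_0$ is a map
$t\mapsto\OO(t)$, $t\ge0$, which is locally bounded in $X_0$, continuous
in $X_{1/2}$, and satisfies
\begin{equation}\label{duhamel}
  \OO(t)=S_t\OO^0+\int_0^tN_\tau\bigl(\OO(t{-}\tau),\OO(t{-}\tau)\bigr)
  \dd\tau\,.
\end{equation}
This is the regularity class of \cite{GW06}. In this class
\eqref{duhamel} is equivalent to \eqref{vort} in the sense of tempered
distributions, as one sees by testing against the adjoint of $S_t$, which
preserves the Schwartz space.

The first statement provides the vortices, indexed by their circulation
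$\rho$. The Reynolds number is $|\rho|$.

\begin{theorem}\label{exist}
Fix $m>3/2$ and $\lambda\in[0,1)$. There are $R_1,K_1>0$ such that, for
$|\rho|\le R_1$, equation \eqref{vort} has exactly one stationary
solution $\OO^B_\rho=f(\xp){\bf e}_3$ with $\int f\dd\xp=\rho$ and
$\|\OO^B_\rho-\rho\GG\|_0\le2R_1$. It is a smooth and Lipschitz function
of $\rho$, and $\|\OO^B_\rho-\rho\GG\|_0\le K_1\rho^2$. If $\lambda=0$,
then $\OO^B_\rho=\rho\GG$.
\end{theorem}

The main theorem asserts that this family is asymptotically stable with
shift.

\begin{theorem}\label{stab}
Fix $m>3/2$, $\lambda\in[0,1)$ and $0<\mu<\frac12(1-\lambda)$. There are
$R_2,\epsilon_2,K_2>0$ with the following property. If $|\rho|\le R_2$
and $\oo^0\in X_0$ satisfies $\|\oo^0\|_0\le\epsilon_2$, then
\eqref{vort} has a unique global solution with data $\OO^B_\rho+\oo^0$.
Setting $\rho'=\rho+\ell(\oo^0)$, we have for all $t\ge0$ and
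$x_3\in\real$
\begin{align}
  \|\OO(t)-\OO^B_\rho\|_0&\le K_2\|\oo^0\|_0\,,\label{lyap}\\
  \|\OO(\cdot,x_3,t)-\OO^B_{\rho'}\|_{L^2(m)}
  &\le K_2\,\jb{x_3}^{1/2}e^{-\mu t}\|\oo^0\|_0\,.\label{conv}
\end{align}
\end{theorem}

\begin{remark}
Restricting $x_3$ to a compact interval in \eqref{conv} gives Theorem~1.7
of \cite{GW06}, and the case $\lambda=0$ gives Theorem~1.2 of that paper
after rescaling (numbers refer to the arXiv version). There
$\lambda\|\partial_3\phi_{\oo^0}\|_{L^\infty}^2$ is also assumed to be
small, which is not needed here. The existence theorem of \cite{GW06}
states in addition that the vortex depends smoothly on $\lambda$. This is
not part of the stability theorem, and we do not discuss it.
\end{remark}

In \cite{GW06} the solution is written as a vortex whose circulation
varies with $x_3$ and $t$, plus a remainder. This profile is not a
solution. To control the resulting errors one needs pointwise bounds on
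the vortex, two derivatives with respect to $\rho$, and a comparison of
the Biot-Savart laws in two and three dimensions. The linear estimates
are derived from the spectral analysis of \cite{GW02}. It was observed in
\cite{GM11} that $\phi_\oo$ is constant if $\nabla\cdot\oo=0$, so that the
modulation can be avoided for such data.

We never split the solution. The vortex and the perturbed flow are both
small, so both are obtained directly from \eqref{duhamel}, and we
subtract the two equations. This works for two reasons. First, the
vertical component of a curl has zero mean in each horizontal plane, so
$N_t$ decays exponentially. Second, $S_t$ converges exponentially to the
rank-one operator $\ell(\cdot)\GG$ once the weight $\jb{x_3}^{-1/2}$ is
inserted, and the Biot-Savart law tolerates this weight. All the
long-time information comes from one pointwise inequality for a Gaussian
in one variable, see \eqref{pointwise}.

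The comparison of two small solutions is a familiar device in the
Navier-Stokes theory that goes back to Kato \cite{Ka}. Our use of it,
including the integral equation for steady states, follows Cannone and
Karch \cite{CK}, and the small-data point of view on Burgers vortices is
that of \cite{GK}. From \cite{GW06} we take the formula for $S_t$, the
role of the zero-mean condition, and the idea of estimating the velocity
plane by plane. The bound \eqref{1Da} is known from \cite{GW02}. Every
estimate we use is proved below.

\medskip
Section~\ref{secexist} states the two estimates on which everything
rests and constructs the vortices. Theorem~\ref{stab} is proved in
Section~\ref{secstab}, and the estimates in Section~\ref{appendix}.
Throughout, $m>3/2$ and $\lambda\in[0,1)$ are fixed. The constants $C,c>0$
depend only on them and, in Section~\ref{secstab}, on $\mu$.

\section{Construction of the vortices}\label{secexist}

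We need the following facts about $S_t$ and $N_t$.

\begin{proposition}\label{est}
Let $\oo,\oo'\in X_0$ and $\theta\in\{0,\frac12\}$.\\[1mm]
i) The map $t\mapsto S_t\oo\in X_0$ is continuous in $X_{1/2}$ for
$t\ge0$, and
\begin{equation}\label{Sest}
  \|S_t\oo\|_0\le C\|\oo\|_0\,,\qquad
  \|S_t\oo-\ell(\oo)\GG\|_{1/2}\le Ce^{-\kappa t}\|\oo\|_0\,.
\end{equation}
ii) For $t>0$ we have $N_t(\oo,\oo')\in X_0$ and, with
$h(t)=C(1+t^{-2/3})e^{-\kappa t}$,
\begin{equation}\label{Nest}
  \|N_t(\oo,\oo')\|_\theta\le h(t)\,
  \min\bigl(\|\oo\|_\theta\|\oo'\|_0\,,\,\|\oo\|_0\|\oo'\|_\theta\bigr)\,.
\end{equation}
\end{proposition}

Since $N_{t+s}=S_tN_s$, part i) shows that $N_t(\oo,\oo')$ is continuous
in $X_{1/2}$ for $t>0$. By \eqref{Nest} it is jointly continuous in
$(t,\oo,\oo')$ for the $X_{1/2}$ norm, as long as $\oo,\oo'$ stay bounded
in $X_0$. The integral in \eqref{duhamel} is therefore an ordinary
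Bochner integral in $X_{1/2}$. We set
\[
  \eta(\sigma)=\int_0^\infty h(\tau)e^{\sigma\tau}\dd\tau<\infty
  \quad\hbox{for }\sigma<\kappa\,,\qquad \eta_0=\eta(0)\,.
\]
Both steady and evolving solutions will come from the usual lemma on
quadratic equations.

\begin{lemma}\label{quad}
Let $B$ be a bilinear map on a Banach space, with
$\|B(x,y)\|\le\eta_0\|x\|\|y\|$. If $\|a\|\le1/(8\eta_0)$, the equation
$x=a+B(x,x)$ has exactly one solution with $\|x\|\le1/(4\eta_0)$. The map
$a\mapsto x$ is smooth and $2$-Lipschitz, and $\|x\|\le2\|a\|$.
\end{lemma}

\proof The map $x\mapsto a+B(x,x)$ sends this ball into itself and is
$\frac12$-Lipschitz there. Its fixed point is thus $2$-Lipschitz in $a$
and vanishes for $a=0$. It is smooth by the implicit function theorem.
\QED

\noindent{\bf Proof of Theorem~\ref{exist}:}
Let $V\subset X_0$ be the closed subspace of fields $f(\xp){\bf e}_3$. On
$V$ the two norms agree and $\ell$ is the circulation. If
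$\oo,\oo'\in V$, then $\UU[\oo]\times\oo'$ is horizontal and independent
of $x_3$. Its curl is vertical and independent of $x_3$, and $S_t$
preserves these properties. Hence $Q=\int_0^\infty N_\tau\dd\tau$ is a
bilinear map on $V$ of norm at most $\eta_0$.

We claim that $\OO\in V$ is a stationary solution with circulation $\rho$
if and only if
\begin{equation}\label{steady}
  \OO=\rho\GG+Q(\OO,\OO)\,.
\end{equation}
For a stationary solution, \eqref{steady} follows from \eqref{Sest} by
letting $t\to\infty$ in \eqref{duhamel}. Conversely, applying $S_t$ to
\eqref{steady} gives
\[
  S_t\OO=\rho\GG+\int_t^\infty N_\tau(\OO,\OO)\dd\tau
  =\OO-\int_0^tN_\tau(\OO,\OO)\dd\tau\,.
\]
This is \eqref{duhamel}, and the limit $t\to\infty$ shows that
$\ell(\OO)=\rho$.

Take $R_1=(8\eta_0)^{-1}(1+\|\GG\|_0)^{-2}$ and
$K_1=4\eta_0\|\GG\|_0^2$. For $|\rho|\le R_1$, Lemma~\ref{quad} gives a
solution $\OO^B_\rho$ of \eqref{steady}, smooth in $\rho$, with
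\begin{equation}\label{lip}
  \|\OO^B_\rho\|_0\le2|\rho|\,\|\GG\|_0\,,\qquad
  \|\OO^B_\rho-\OO^B_{\rho'}\|_0\le2|\rho-\rho'|\,\|\GG\|_0\,.
\end{equation}
By \eqref{steady}, $\|\OO^B_\rho-\rho\GG\|_0\le K_1\rho^2\le2R_1$. The
ball of radius $2R_1$ about $\rho\GG$ lies in the ball where
Lemma~\ref{quad} gives uniqueness. Finally, if $\lambda=0$, then $\GG$ is
radial and $\UU[\GG]$ is azimuthal, so $Q(\GG,\GG)=0$ and
$\OO^B_\rho=\rho\GG$. \QED

\section{Stability under three-dimensional perturbations}\label{secstab}

The next proposition says that two small solutions are as close as their
linear evolutions.

\begin{proposition}\label{compare}
Let $\OO,\OO'$ be solutions of \eqref{vort}, both bounded by $M$ in $X_0$
on $[0,T]$. If $\sigma<\kappa$ and $4M\eta(\sigma)\le1$, then for
$\theta\in\{0,\frac12\}$
\begin{equation}\label{comp}
  \sup_{0\le t\le T}e^{\sigma t}\|\OO(t)-\OO'(t)\|_\theta\le
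  2\sup_{0\le t\le T}e^{\sigma t}\|S_t(\OO(0)-\OO'(0))\|_\theta\,.
\end{equation}
\end{proposition}

\proof Let $\oo=\OO-\OO'$, and let $D<\infty$ be the left side of
\eqref{comp}. By \eqref{duhamel},
\[
  \oo(t)=S_t\oo(0)+\int_0^t\Bigl(N_\tau\bigl(\oo(t{-}\tau),
  \OO(t{-}\tau)\bigr)+N_\tau\bigl(\OO'(t{-}\tau),\oo(t{-}\tau)\bigr)
  \Bigr)\dd\tau\,.
\]
By \eqref{Nest}, the norm of the integral in $X_\theta$ is at most
\[
  2MD\int_0^th(\tau)e^{-\sigma(t-\tau)}\dd\tau\le
  2M\eta(\sigma)De^{-\sigma t}\le\tfrac12De^{-\sigma t}\,,
\]
and \eqref{comp} follows. \QED

\noindent{\bf Proof of Theorem~\ref{stab}:}
Let $\OO^0=\OO^B_\rho+\oo^0$. Then $\ell(\OO^0)=\rho'$,
$|\rho'-\rho|\le C\|\oo^0\|_0$, and $\|\OO^0\|_0\le C(R_2+\epsilon_2)$.

Let $E$ be the Banach space of maps on $[0,\infty)$ that are bounded in
$X_0$ and continuous in $X_{1/2}$, with norm $\sup_t\|\OO(t)\|_0$. By
\eqref{Nest} and dominated convergence,
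\[
  \cB(\OO,\OO')(t)=\int_0^tN_\tau\bigl(\OO(t{-}\tau),\OO'(t{-}\tau)\bigr)
  \dd\tau
\]
is a bilinear map on $E$ of norm at most $\eta_0$. By
Proposition~\ref{est}~i), $t\mapsto S_t\OO^0$ belongs to $E$ and has norm
at most $C\|\OO^0\|_0$. If $R_2+\epsilon_2$ is small, Lemma~\ref{quad}
thus yields a global solution with $\|\OO\|_E\le C(R_2+\epsilon_2)$. It
is unique among all solutions, small or not. Indeed $\eta(\sigma)\to0$ as
$\sigma\to-\infty$, so \eqref{comp} applies for any $M$ and $T$.

Decrease $R_2$ and $\epsilon_2$ so that $|\rho|,|\rho'|\le R_1$ and the
three solutions $\OO$, $\OO^B_\rho$, $\OO^B_{\rho'}$ are bounded in $X_0$
by $1/(4\eta(\mu))$. Comparing $\OO$ with $\OO^B_\rho$ for
$\sigma=\theta=0$ gives \eqref{lyap}. Next,
$\ell(\OO^0-\OO^B_{\rho'})=0$, so \eqref{Sest} and \eqref{lip} give
\[
  \|S_t(\OO^0-\OO^B_{\rho'})\|_{1/2}\le
  Ce^{-\kappa t}\|\OO^0-\OO^B_{\rho'}\|_0\le Ce^{-\mu t}\|\oo^0\|_0\,.
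\]
Comparing $\OO$ with $\OO^B_{\rho'}$ for $\sigma=\mu$ and
$\theta=\frac12$ gives \eqref{conv}. \QED

The two remarks below are not needed for Theorem~\ref{stab}.

\begin{remark}\label{unifrem}
Uniform convergence to a modulated vortex, which is an intermediate step
in \cite{GW06}, now follows by symmetry. For any $a\in\real$, the field
$\OO(\xp,x_3+ae^t,t)$ solves \eqref{vort} with data
$\OO^B_\rho+\oo^0(\xp,x_3+a)$. Apply \eqref{conv} to it at $x_3=0$, and
let $r(a)=\ell(\oo^0(\cdot+a{\bf e}_3))$. As $a$ is arbitrary, we obtain
\[
  \sup_{x_3\in\real}\|\OO(\cdot,x_3,t)-\OO^B_{\rho+r(e^{-t}x_3)}
  \|_{L^2(m)}\le K_2e^{-\mu t}\|\oo^0\|_0\,.
\]
\end{remark}

\begin{remark}\label{divrem}
Formula \eqref{Sdef} gives
$\nabla\cdot S_t\oo=e^{-t}P_tT_t(\nabla\cdot\oo)$. So if
$\nabla\cdot\oo^0=0$, then $\nabla\cdot\OO(t)=0$ for all $t$ by
\eqref{duhamel}. In that case $\phi_{\oo^0}$ is constant
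\cite[Lemma~1.1]{GM11}, hence so is $r$, and the factor $\jb{x_3}^{1/2}$
can be dropped from \eqref{conv}.
\end{remark}

\section{Appendix}\label{appendix}

Here we prove Proposition~\ref{est}, using only the explicit kernel of
$S_t$ and the inequalities of H\"older, Young and Minkowski. We often use
the bound $\jb{x+y}\le\sqrt2\,\jb{x}\jb{y}$.

\subsection{The one-dimensional kernels}

Put $\kappa_3=1$. For $j=1,2,3$ and $x,y\in\real$, let $M^j_t(x,y)$ be
the Mehler kernel, namely the Gaussian probability density in $x$ with
\[
  \hbox{mean }\ \epsilon y\,,\qquad\hbox{variance }\
  (1-\epsilon^2)/\kappa_j\,,\qquad\hbox{where }\
  \epsilon=e^{-\kappa_jt}\,.
\]
Let $g_j$ be the centered Gaussian density of variance $1/\kappa_j$. The
semigroups generated by $\partial_x^2+\kappa_j(x\partial_x+1)$ for
$j=1,2$, and by $\partial_x^2-x\partial_x$, are
\[
  T^j_tf(x)=\int_\real M^j_t(x,y)f(y)\dd y\,,\qquad
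  P_tf(x)=\int_\real M^3_t(y,x)f(y)\dd y\,.
\]
Set also $\Pi_jf=g_j\int_\real f$.

\begin{lemma}\label{1D}
For $t\ge1$ and $j=1,2$,
\begin{align}
  \|\jb{\cdot}^m(T^j_t-\Pi_j)f\|_{L^2}&\le
  Ce^{-\kappa_jt}\|\jb{\cdot}^mf\|_{L^2}\,,\label{1Da}\\
  \Bigl|P_tf(x)-\int_\real g_3f\Bigr|&\le
  Ce^{-t/2}\jb{x}^{1/2}\|f\|_{L^\infty}\,.\label{1Db}
\end{align}
\end{lemma}

\proof For $t\ge1$ the variances lie in a compact subset of $(0,\infty)$.
We claim that, for $j=1,2,3$,
\begin{equation}\label{pointwise}
  \jb{x}^m|M^j_t(x,y)-g_j(x)|\le C\epsilon\jb{y}\,e^{-|x|}
  +C|\epsilon y|^me^{-|x-\epsilon y|}\,.
\end{equation}
If $|\epsilon y|\le1$, the means of the two Gaussians differ by
$|\epsilon y|$ and their variances by $\epsilon^2/\kappa_j$. By the mean
value theorem, their difference is at most $C\epsilon\jb{y}e^{-cx^2}$. If
$|\epsilon y|>1$, we bound them separately. Then $\jb{x}^mg_j(x)$ is
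controlled by the first term on the right, and $\jb{x}^mM^j_t(x,y)$ by
the second, because $\jb{x}\le2|\epsilon y|\jb{x-\epsilon y}$. This
proves \eqref{pointwise}.

By Young's inequality, the operator with kernel $e^{-|x-\epsilon y|}$ has
norm at most $2\epsilon^{-1/2}$ on $L^2(\real)$. So the left side of
\eqref{1Da} is at most
\[
  C\epsilon\|\jb{\cdot}f\|_{L^1}
  +C\epsilon^{m-1/2}\|\jb{\cdot}^mf\|_{L^2}
  \le C\epsilon\|\jb{\cdot}^mf\|_{L^2}\,,
\]
where we used $m>3/2$ for both terms. Next,
$\int|M^3_t(x,y)-g_3(x)|\dd x$ never exceeds $2$, and by
\eqref{pointwise} it is at most $C\epsilon\jb{y}$ when
$|\epsilon y|\le1$. In all cases it is at most
$C(\epsilon\jb{y})^{1/2}$, which gives \eqref{1Db}. \QED

\subsection{The semigroup in three dimensions}

Let $T^j_t$ act on $x_j$ and $P_t$ on $x_3$, and write $T_t=T^1_tT^2_t$.
Since $\kappa_1+\kappa_2=1$, the operator $\LLL$ is the sum of the three
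generators above and of the matrix
$A-I={\rm diag}(-1{-}\kappa_1,-1{-}\kappa_2,0)$. Thus
\begin{equation}\label{Sdef}
  S_t\oo(x)=e^{t(A-I)}P_tT_t\,\oo(x)
  =e^{t(A-I)}\int_{\real^3}k_t(x,y)\oo(y)\dd y\,,
\end{equation}
where $k_t(x,y)=M^1_t(x_1,y_1)M^2_t(x_2,y_2)M^3_t(y_3,x_3)$. This defines
a semigroup on tempered distributions, and $S_t\GG=\GG$ because
$\GG=g_1(x_1)g_2(x_2){\bf e}_3$. For measurable fields $\FF$ we use the
norm
\[
  |\FF|_\theta=\sup_{x_3\in\real}\,\jb{x_3}^{-\theta}
  \|\FF(\cdot,x_3)\|_{L^{3/2}(m)}\,.
\]

\begin{lemma}\label{3D}
Let $\theta\in\{0,\frac12\}$, $\oo\in X_\theta$ and
$|\FF|_\theta<\infty$. For $t>0$, the fields $S_t\oo$ and
$S_t\nabla\times\FF$ belong to $X_\theta$, and
\begin{align}
  \|S_t\oo-(P_t\phi_\oo)\GG\|_\theta&\le
  Ce^{-\kappa t}\|\oo\|_\theta\,,\label{3Da}\\
  \|S_t\nabla\times\FF\|_\theta&\le
  C(1+t^{-2/3})e^{-\kappa t}|\FF|_\theta\,.\label{3Db}
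\end{align}
\end{lemma}

\proof Suppose first that $t\le1$. Then $k_t$ is a Gaussian function of
$z=e^{-tA}x-y$, with variances comparable to $t$. The weight
$w(x)=b(\xp)^m\jb{x_3}^{-\theta}$ satisfies
$w(x)\le Cw(e^{-tA}x)\le C\jb{z}^{2m+1}w(y)$. The Gaussian absorbs the
polynomial factor, so
\[
  w(x)\bigl(k_t(x,y)+t^{1/2}|\nabla_yk_t(x,y)|\bigr)\le
  Ct^{-3/2}e^{-c|z|^2/t}\,w(y)\,.
\]
By Young's inequality in $\yp$ and Minkowski's inequality in $y_3$, the
kernel $t^{-3/2}e^{-c|z|^2/t}$ maps $L^\infty(\real,L^p(\real^2))$ to
$L^\infty(\real,L^2(\real^2))$ with norm at most $Ct^{1/2-1/p}$, for
$1\le p\le2$. The case $p=2$ gives
$\|S_t\oo\|_\theta\le C\|\oo\|_\theta$. The case $p=3/2$ gives
\eqref{3Db} for $t\le1$, since
\begin{equation}\label{curl}
  S_t\nabla\times\FF(x)=-e^{t(A-I)}\int_{\real^3}\nabla_yk_t(x,y)\times
  \FF(y)\dd y\,.
\end{equation}
In both cases continuity in $x_3$ follows from dominated convergence in
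the integral over $y_3$. By the semigroup property, both fields belong to
$X_\theta$ for all $t>0$.

Next, Jensen's inequality gives, for all $t>0$,
\begin{equation}\label{jensen}
  P_t\jb{\cdot}^\theta\le\bigl(P_t\jb{\cdot}^2\bigr)^{\theta/2}
  \le2\jb{\cdot}^\theta\,.
\end{equation}
Hence $\|(P_t\phi_\oo)\GG\|_\theta\le C\|\oo\|_\theta$, and \eqref{3Da}
holds for $t\le1$. For $t\ge1$ we write
\[
  T_t-\Pi_1\Pi_2=(T^1_t-\Pi_1)T^2_t+\Pi_1(T^2_t-\Pi_2)\,.
\]
The weight $b$ is a product, so by \eqref{1Da} and Fubini's theorem this
operator has norm at most $Ce^{-\kappa t}$ on $L^2(m)$. Together with
\eqref{jensen}, this proves \eqref{3Da} for the third component. For the
other two it suffices that $T_t$ is uniformly bounded, because
\eqref{Sdef} contains the factor $e^{-(1+\kappa_j)t}$.

It remains to prove \eqref{3Db} for $t>1$. Let
$\oo=S_1\nabla\times\FF$. By \eqref{curl}, $\omega_3$ involves only
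$\partial_{y_1}k_1$ and $\partial_{y_2}k_1$. These kernels have zero
integral in $\xp$, because $\int k_1(x,y)\dd\xp$ does not depend on
$\yp$. Fubini's theorem applies since
$L^{3/2}(m)\hookrightarrow L^1(\real^2)$, and it gives $\phi_\oo=0$. Now
\eqref{3Da} yields
$\|S_{t-1}\oo\|_\theta\le Ce^{-\kappa t}|\FF|_\theta$. \QED

\noindent{\bf Proof of Proposition~\ref{est}~i):}
By \eqref{3Da} and \eqref{jensen}, $S_t$ is uniformly bounded on $X_0$
and on $X_{1/2}$. This gives the first bound in \eqref{Sest}, and the
second for $t\le1$. For $t\ge1$ the second follows from \eqref{3Da} and
\eqref{1Db}, since $\ell(\oo)=\int g_3\phi_\oo$ and $\kappa\le\frac12$.
Continuity in time is clear from \eqref{Sdef} when
$\oo\in C^\infty_c(\real^3)^3$. It extends to all $\oo\in X_0$, because
such fields are dense in $X_0$ for the norm of $X_{1/2}$. \QED

\subsection{The Biot-Savart law and the quadratic term}

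\noindent{\bf Proof of Proposition~\ref{est}~ii):}
For $a\neq0$ let $f_a(\xp)=(|\xp|^2+a^2)^{-1}$. By \eqref{BS},
\[
  |\UU[\oo](\cdot,x_3)|\le\int_\real f_a*|\oo(\cdot,x_3-a)|\dd a\,,
\]
where $*$ is the convolution in $\real^2$. By scaling,
$\|f_a\|_{L^{3/2}}=C|a|^{-2/3}$ and $\|f_a\|_{L^6}=C|a|^{-5/3}$. Young's
inequality gives $L^{3/2}*L^2\subset L^6$ and $L^6*L^1\subset L^6$, and
$L^2(m)$ embeds in $L^1\cap L^2$. Therefore
\begin{align*}
  \|\UU[\oo](\cdot,x_3)\|_{L^6}&\le C\|\oo\|_\theta\int_\real
  \min\bigl(|a|^{-2/3},|a|^{-5/3}\bigr)\jb{x_3-a}^\theta\dd a\\
  &\le C\jb{x_3}^\theta\|\oo\|_\theta\,,
\end{align*}
because $\frac53-\theta>1$. Since $\frac16+\frac12=\frac23$, H\"older's
inequality in each horizontal plane shows that
\[
  |\UU[\oo]\times\oo'|_\theta\le
  C\min\bigl(\|\oo\|_\theta\|\oo'\|_0\,,\,\|\oo\|_0\|\oo'\|_\theta\bigr)\,.
\]
Applying Lemma~\ref{3D} with $\FF=\UU[\oo]\times\oo'$, we obtain
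$N_t(\oo,\oo')\in X_0$ and \eqref{Nest}. \QED

\end{document}
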